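\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\hght}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\length}{\ell}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\ehk}{\eh_{HK}}
\newcommand{\mf}{\mathfrak}
\newcommand{\frq}[1]{{#1}^{[q]}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
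\title[Universal Hilbert-Kunz estimates]
{Universal estimates and upper semi-continuity of the Hilbert-Kunz multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the rate of convergence of the Hilbert-Kunz function of any Noetherian
local ring of prime characteristic in terms of its Hilbert-Samuel function alone.
We deduce that the Hilbert-Kunz multiplicity is upper semi-continuous in every
catenary locally equidimensional ring whose quotient domains are regular on a
nonempty open set. The last condition cannot be weakened.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Let $(R, \mf m)$ be a Noetherian local ring of characteristic $p > 0$ and dimension $d$.
Its normalized Hilbert-Kunz function assigns to a power $q$ of $p$ the number
\[
f_q(R) = \frac{\length (R/\frq{\mf m})}{q^d}.
\]
Kunz (\cite{Kunz1, Kunz2}) used these numbers to detect singularities, and
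Monsky (\cite{Monsky}) proved that they have a limit $\ehk(R)$, the Hilbert-Kunz multiplicity.

The subject of this paper is the function $\mf p \mapsto \ehk(R_{\mf p})$ on the spectrum
of a Noetherian ring. Enescu and Shimomoto (\cite{EnescuShimomoto}) raised the question
of its upper semi-continuity. Smirnov (\cite{Smirnov}) answered it for locally
equidimensional rings that are F-finite or essentially of finite type over an excellent
local ring, and conjectured the same for all locally equidimensional excellent rings.
His proof, which builds on work of Tucker (\cite{Tucker}), shows that $f_q$ converges
uniformly on a dense open subset of each irreducible closed set.
Polstra (\cite{Polstra}) obtained stronger uniform bounds for the same rings; see also \cite{PolstraTucker}.

The closest earlier work is that of Lyu and Meng (\cite{LyuMeng}). They proved
Smirnov's conjecture, and did so under conditions weaker than excellence.
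They apply a uniform version of the Cohen-Gabber theorem to completed local rings and
measure the rate of convergence by a discriminant. This method requires the completions
in question to be generically reduced. In all of these papers the constant in the error
term is attached to a given ring, through a comparison of $R^{1/p}$ with a free module
or through a discriminant.

We show that the constant can be chosen universally. By Theorem~\ref{universal},
every Noetherian local ring of prime characteristic with Hilbert-Samuel function $H$ satisfies
\[
|f_q(R) - \ehk(R)| \leq \frac{C(H)}{q} \quad \text{for all } q,
\]
where $C(H)$ depends on nothing but $H$, not even on $p$.
For a Cohen-Macaulay ring of multiplicity $e$ and of any dimension,
Theorem~\ref{cm} gives the constant $\frac 23 e^2(e^2-1)$.
As far as we know, such a bound is new even for hypersurfaces over a field.

These estimates remove every condition on completions from the semi-continuity problem.
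In Theorem~\ref{mainthm} and Corollary~\ref{usc} we assume only that each domain $R/\mf p$
is regular on some nonempty open set. We prove that $f_q$ then converges uniformly on $\Spec R$,
and that $\ehk$ is upper semi-continuous if $R$ is also catenary and locally equidimensional.
Hochster's examples (\cite{Hochster}) show that some assumption is needed, and
Corollary~\ref{converse} shows that ours is optimal in the following sense:
for a finite-dimensional quotient of a Cohen-Macaulay ring, it is \emph{equivalent} to upper
semi-continuity in all locally equidimensional quotients.
The estimates also remove the reducedness and F-finiteness assumptions from
Smirnov's theorem on families (\cite{SmirnovFamilies}) and from the Polstra-Smirnov theorem
on $\mf m$-adic continuity of $\ehk$ (\cite{PolstraSmirnov});
see Corollaries~\ref{families} and \ref{perturb}.

Our argument does not use the module $R^{1/p}$. It rests on a fact of linear algebra in
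characteristic $p$: the colength of the $q$th power of a matrix, acting on copies of a module of
finite length, is determined by the characteristic polynomial up to a relative error of order $1/q$.
A power $Z^{q'}$ of a matrix has the same characteristic polynomial as the matrix of $q'$th
powers of the entries of $Z$, and this lets us compare $f_{qq'}$ with $f_q$.

Section~\ref{prelim} collects the known results that we use.
Section~\ref{matrices} contains the linear algebra, and Section~\ref{estimates}
turns it into estimates for local rings.
Semi-continuity and the other applications are proved in Section~\ref{final}.

\section{Preliminaries}\label{prelim}
All rings are commutative and Noetherian. In characteristic $p > 0$,
the letters $q$ and $q'$ stand for powers of $p$, and $\frq{I}$ is the ideal generated by
$\{a^q \mid a \in I\}$. For an $\mf m$-primary ideal $I$ of a local ring $(R, \mf m)$ we write
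\[
H_I(a) = \length (R/I^a), \qquad
f_q(I) = \frac{\length (R/\frq{I})}{q^{\dim R}}, \qquad
\ehk(I) = \lim_{q \to \infty} f_q(I).
\]
The limit exists by \cite{Monsky}, and is at most the Hilbert-Samuel multiplicity $\eh(I)$.
If $\mf p$ is a prime of an arbitrary ring $R$, then $H_{\mf p}$, $f_q(\mf p)$, and $\ehk(\mf p)$
refer to the maximal ideal of $R_{\mf p}$.
We use $V(I)$ and $D_s$ for the usual closed and principal open subsets of $\Spec R$.

\begin{definition}
A function $f \colon \Spec R \to \mathbb R$ is \emph{upper semi-continuous} if all the sets
$\{\mf p \mid f(\mf p) < a\}$ are open.
A domain is \emph{J-0} if its regular locus contains a nonempty open set.
\end{definition}

Excellent domains are J-0, but this property is much weaker than excellence.

\begin{example}
Let $\mathcal O$ be any discrete valuation ring. A domain of finite type over $\mathcal O$
is either of finite type over the residue field, or becomes of finite type over the
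fraction field when the uniformizer is inverted. So it is J-0.
If $\mathcal O$ is not excellent, some of these domains have completed local rings
that are not generically reduced.
\end{example}

We will check openness by Nagata's criterion (\cite[22.B]{Matsumura}).

\begin{proposition}\label{nagata}
Suppose that $X \subseteq \Spec R$ is stable under generalization and contains
a nonempty open subset of $V(\mf p)$ whenever $\mf p \in X$. Then $X$ is open.
\end{proposition}

Stability under generalization will come from an inequality of Kunz, which needs no
excellence (\cite[Proposition~3.3]{Kunz2}, \cite[Theorem~3.3]{HunekeYao}).

\begin{theorem}\label{kunz}
Let $\mf p \subseteq \mf q$ be primes of a ring of characteristic $p > 0$ such that
$\hght \mf q = \hght \mf p + \hght \mf q/\mf p$. Then $\ehk(\mf p) \leq \ehk(\mf q)$.
\end{theorem}

The next lemma is standard. Its first part is generic normal flatness
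(cf.\ \cite{Bennett}), and its second part is the argument of Kunz and Shepherd-Barron
(\cite{Kunz2, ShepherdBarron}), also used in \cite{Smirnov}.
We include the proof to show that J-0 is the only assumption needed.

\begin{lemma}\label{generic}
Let $R$ be a ring of characteristic $p > 0$ and $\mf p$ a prime such that $R/\mf p$ is J-0.
\begin{enumerate}
\item There is $s \notin \mf p$ such that, for every $\mf q \in D_s \cap V(\mf p)$,
the ring $R_{\mf q}$ has a regular sequence $\ul w$ for which $R_{\mf q}/(\ul w)$
has Hilbert-Samuel function $H_{\mf p}$.
\item For every $q$ there is $s_q \notin \mf p$ such that $f_q$ is constant on $D_{s_q} \cap V(\mf p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the assumption and generic freeness (\cite[22.A]{Matsumura}), there is $s \notin \mf p$
such that $(R/\mf p)_s$ is regular and $\gr_{\mf p}(R)_s$ is free over it.
Let $\mf q \in D_s \cap V(\mf p)$, and let $\ul w = w_1, \ldots, w_m$ lift
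a regular system of parameters of $R_{\mf q}/\mf pR_{\mf q}$.
Suppose that a nonzero finite $R_{\mf q}$-module $M$ has a finite filtration whose factors are
free over $R_{\mf q}/\mf pR_{\mf q}$. By induction on the length of the filtration,
$w_1^a, \ldots, w_m^a$ is $M$-regular for every $a \geq 1$ and
\begin{equation}\label{filtered}
\length \big(M/(w_1^a, \ldots, w_m^a)M\big) = a^m \length_{R_{\mf p}} (M_{\mf p}).
\end{equation}

This applies to $M = R_{\mf q}/\mf p^nR_{\mf q}$ for all $n \geq 1$. So $w_i$ is a nonzerodivisor on
$R_{\mf q}/(\mf p^n, w_1, \ldots, w_{i-1})$ for all $n$, and hence on
$R_{\mf q}/(w_1, \ldots, w_{i-1})$ by Krull's intersection theorem.
The maximal ideal of $R_{\mf q}/(\ul w)$ is generated by $\mf p$, so
(\ref{filtered}) with $a = 1$ proves (1). In particular, $\hght \mf q = \hght \mf p + m$.

For (2), take a multiple $s_q \notin \mf p$ of $s$ such that
$\gr_{\mf p}(R/\frq{\mf p})_{s_q}$ is free over $(R/\mf p)_{s_q}$.
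For $\mf q \in D_{s_q} \cap V(\mf p)$, formula (\ref{filtered}) with
$M = R_{\mf q}/\frq{\mf p}R_{\mf q}$ and $a = q$ gives
$\length (R_{\mf q}/\frq{\mf q}R_{\mf q}) = q^m \length (R_{\mf p}/\frq{\mf p}R_{\mf p})$,
that is, $f_q(\mf q) = f_q(\mf p)$.
\end{proof}

We also need a familiar property of Fitting ideals. A minor of size zero is understood to be $1$.

\begin{lemma}\label{fitting}
Let $A$ be a domain, $A^{m_1} \xrightarrow{\varphi} A^{m_0} \to M \to 0$ a presentation
of a module of rank $r$, and $h$ a nonzero minor of $\varphi$ of size $m_0 - r$.
Then $h$ annihilates the functors $\Ext^i_A(M, -)$ and $\Tor_i^A(M, -)$ for all $i \geq 1$.
\end{lemma}
\begin{proof}
After permuting rows and columns, write
$\varphi = \left(\begin{smallmatrix} \alpha & \beta \\ \gamma & \delta \end{smallmatrix}\right)$
with $\det \alpha = h$. The rank of $\varphi$ is the size of $\alpha$, so
$\delta = \gamma \alpha^{-1} \beta$. Thus the $m_1 \times m_0$ matrix
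$\psi = \left(\begin{smallmatrix} \adj \alpha & 0 \\ 0 & 0 \end{smallmatrix}\right)$
satisfies $\varphi\psi\varphi = h\varphi$.
It follows that $h - \varphi\psi$ induces a map $M \to A^{m_0}$, whose composition with
$A^{m_0} \to M$ is multiplication by $h$. So this multiplication factors through a free module.
\end{proof}

The Castelnuovo-Mumford regularity of $G = \gr_I(R)$ is
\[
\reg G = \max \{i + j \mid \operatorname{H}^i_{G_+}(G)_j \neq 0\}.
\]
If $G$ is a finite graded algebra over a standard graded polynomial ring $S$ over a field $k$,
then $\reg G$ is also the largest $j$ such that $\Tor_i^S(G, k)_{i + j} \neq 0$ for some $i$.
It is known that the Hilbert function bounds the regularity. We record a proof
which makes it clear that the field plays no role.
Regard a monomial ideal as a set of monomials, and define the \emph{counting function}
of a tuple $(J_1, \ldots, J_\mu)$ of proper monomial ideals in $Y_1, \ldots, Y_n$ to be
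\[
a \mapsto \sum_{i = 1}^{\mu} \#\{\text{monomials of degree less than $a$ that are not in } J_i\}.
\]

\begin{lemma}\label{finite}
Let $H \colon \mathbb N \to \mathbb N$ be a function.
\begin{enumerate}
\item For each $n$, only finitely many tuples in $n$ variables have counting function $H$.
\item If $(R, \mf m)$ is a local ring containing a field and $I$ is an $\mf m$-primary ideal
generated by $n$ elements, then $H_I$ is the counting function of a tuple in $n$ variables.
\item There is an integer $\rho(H)$ such that $\reg \gr_I(R) \leq \rho(H)$ for every
local ring $(R, \mf m)$ containing a field and every $\mf m$-primary ideal $I$ with $H_I = H$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we must have $\mu = H(1)$. Encode a tuple by the monomial ideal
$\sum_i J_iE_i + (E_1, \ldots, E_\mu)^2$, where the $E_i$ are new variables.
Distinct tuples with the same counting function give incomparable ideals.
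By a theorem of Maclagan (\cite[Theorem~1.1]{Maclagan}), a set of pairwise incomparable
monomial ideals in finitely many variables is finite.

For (2) and (3) we may complete $R$ and choose a coefficient field $k$.
Then $G = \gr_I(R)$ is a graded quotient of $k[Y_1, \ldots, Y_n]^{\mu}$, where $\mu = H_I(1)$.
The initial module of the kernel, for any monomial order, is a direct sum
$J_1 \oplus \cdots \oplus J_\mu$ of proper monomial ideals, and this proves (2).
The graded Betti numbers of $G$ are at most those of $\bigoplus_i k[Y]/J_i$.
By the Taylor resolution, the latter vanish in degrees greater than the sum of the
degrees of the minimal generators of all the $J_i$.
We can always take $n = H(2)$, so (3) follows from (1).
\end{proof}

Finally, graded resolutions lift to local rings (see \cite[Theorem~1.8]{RossiSharifan}).

\begin{proposition}\label{lift}
Let $(A, \mf n)$ be a regular local ring and $M$ a finite $A$-module with an $\mf n$-stable filtration.
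The minimal graded free resolution of $\gr M$ over $\gr_{\mf n}(A)$ is the associated graded complex
of a free resolution of $M$, not necessarily minimal, whose terms are direct sums of copies of $A$
with shifted $\mf n$-adic filtrations.
\end{proposition}

\section{Uniform estimates for powers of a matrix}\label{matrices}
In this section $k$ is a field of characteristic $p > 0$ and $B$ is a $k$-algebra.
For a $B[T]$-module $W$ of finite dimension over $k$, put
\[
\lambda_q(W) = \dim_k W/T^qW.
\]
We first show that $\lambda_q$ is close to being additive on sequences that split,
or nearly split, over $B$.

\begin{lemma}[Key lemma]\label{keylemma}
Let $0 \to W' \to W \xrightarrow{\pi} W'' \to 0$ be an exact sequence of $B[T]$-modules
of finite dimension over $k$. Suppose that $W'$ is annihilated by a monic polynomial
$g \in B[T]$ of degree $n$. Suppose also that $\sigma \colon W'' \to W$ is a $B$-linear map
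such that $\pi\sigma$ is multiplication by an element $h \in B$. Then for all $q$
\[
0 \leq \lambda_q(W') + \lambda_q(W'') - \lambda_q(W) \leq \frac nq \dim_k W'' + \dim_k W'/hW'.
\]
\end{lemma}
\begin{proof}
Let $K$ be the kernel of $T^q$ on $W''$. The snake lemma gives an exact sequence
\[
K \xrightarrow{\partial} W'/T^qW' \to W/T^qW \to W''/T^qW'' \to 0,
\]
so the quantity to be estimated is $\dim_k \partial(K)$.

The $B$-linear map $\gamma = T\sigma - \sigma T$ satisfies $\pi\gamma = 0$, so it takes values in $W'$.
If $v \in K$, then $\sigma(v)$ is a preimage of $hv$. Hence $h\partial(v)$ is the class of
\begin{equation}\label{telescope}
T^q\sigma(v) = (T^q\sigma - \sigma T^q)(v) = \sum_{i = 0}^{q - 1} T^i \gamma\big(T^{q - 1 - i}v\big).
\end{equation}
Consider the module
\[
E = K \otimes_B B[X]/(X^q, g(X)).
\]
Since $g$ is monic, $\dim_k E \leq n \dim_k W''$.
Since $T^q$ and $g(T)$ annihilate $W'/T^qW'$, there is a well-defined $B$-linear map
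\[
\theta \colon E \to W'/T^qW', \qquad v \otimes X^i \mapsto T^i\gamma(v).
\]
Let $T$ act on $E$ through $K$, and put $u = X - T$.
The operators $X$ and $T$ commute and the characteristic is $p$, so
\[
u^q = X^q - T^q = 0 \quad \text{and} \quad u^{q - 1} = \sum_{i = 0}^{q - 1} X^iT^{q - 1 - i}.
\]
Thus (\ref{telescope}) says that $h\partial(v) = \theta\big(u^{q - 1}(v \otimes 1)\big)$.
Each of the $q$ spaces $u^iE/u^{i + 1}E$, $0 \leq i < q$, surjects onto $u^{q - 1}E$. Therefore
\[
\dim_k h\partial(K) \leq \dim_k u^{q - 1}E \leq \frac 1q \dim_k E \leq \frac nq \dim_k W''.
\]
Last, $\dim_k \partial(K) - \dim_k h\partial(K)$ is at most the dimension of the kernel of $h$ on
$W'/T^qW'$. This equals the dimension of the cokernel, which is at most $\dim_k W'/hW'$.
\end{proof}

For an $r \times r$ matrix $Z$ over $B$ and a $B$-module $N$ of finite dimension over $k$, put
\[
\lambda_q(Z, N) = \dim_k N^r/Z^qN^r.
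\]
Almkvist (\cite{Almkvist}) showed that the characteristic polynomial determines the class of a
matrix in the Grothendieck group of endomorphisms. The following corollary is a quantitative
counterpart of this for the nearly additive function $\lambda_q$.

\begin{corollary}\label{charpoly}
If two $r \times r$ matrices $Z_1, Z_2$ over $B$ have the same characteristic polynomial,
then for every $B$-module $N$ of finite dimension over $k$ and all $q$
\[
|\lambda_q(Z_1, N) - \lambda_q(Z_2, N)| \leq \frac{2(r^3 - r)}{3q} \dim_k N.
\]
\end{corollary}
\begin{proof}
For a square matrix $P$ over $B[T]$ with monic determinant, let $M(P)$ be its cokernel and put
$[P] = \lambda_q(M(P) \otimes_B N)$. Such a matrix is injective, since its determinant is
a nonzerodivisor. We regard polynomials as $1 \times 1$ matrices.

Let $Z$ be an $r \times r$ matrix over $B$, and put $P = T - Z$ and $\chi = \det P$.
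Then $M(P)$ is $B^r$ with $T$ acting as $Z$, so $[P] = \lambda_q(Z, N)$.
It suffices to prove that
\begin{equation}\label{companion}
\big|[P] - [\chi]\big| \leq \frac{r^3 - r}{3q} \dim_k N.
\end{equation}
This is clear for $r = 1$, and we proceed by induction.

Let $P'$ be the upper left $(r - 1) \times (r - 1)$ block of $P$, and put $\chi' = \det P'$.
Let $Q$ be the identity matrix with its last column replaced by the last column of $\adj P$. Then
\[
Q = \begin{pmatrix} 1_{r - 1} & * \\ 0 & \chi' \end{pmatrix}, \qquad
PQ = \begin{pmatrix} P' & 0 \\ * & \chi \end{pmatrix}.
\]
Since $P$ is injective and $M(Q) \cong M(\chi')$, there is an exact sequence
\[
0 \to M(\chi') \to M(PQ) \to M(P) \to 0.
\]
Since $P'$ is injective, the block form of $PQ$ gives another one,
\[
0 \to M(\chi) \to M(PQ) \to M(P') \to 0.
\]
The $B$-modules $M(P)$ and $M(P')$ are free of ranks $r$ and $r - 1$.
So both sequences split over $B$, and they remain exact and split after tensoring with $N$.
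Their left terms are annihilated by monic polynomials of degrees $r - 1$ and $r$, respectively.
By Lemma~\ref{keylemma} with $h = 1$, both of the numbers
\[
[\chi'] + [P] - [PQ] \quad \text{and} \quad [\chi] + [P'] - [PQ]
\]
lie between $0$ and $\frac{r(r - 1)}{q} \dim_k N$. Taking their difference, we get
\[
\big|[P] - [\chi]\big| \leq \big|[P'] - [\chi']\big| + \frac{r(r - 1)}{q} \dim_k N.
\]
As $(r - 1)^3 - (r - 1) + 3r(r - 1) = r^3 - r$, this proves (\ref{companion}).
\end{proof}

Now let $B = k[[x_1, \ldots, x_d]][t_1, \ldots, t_c]$, and let $N$ be a finite $B$-module
annihilated by a power of the maximal ideal $\mf N = (\ul x, \ul t)$.
Denote by $N_q$ the base change of $N$ along the $q$th power map $B \to B$.
This map is flat, because $B$ is regular (\cite{Kunz1}), and the base change of $B/\mf N$
is $B/\frq{\mf N}$. Using a composition series of $N$, we see that
\begin{equation}\label{frobdim}
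\dim_k N_q = q^{d + c} \dim_k N.
\end{equation}

\begin{theorem}\label{matrixconv}
In this setting, let $Z$ be any $r \times r$ matrix over $B$ and put
$g_q(Z) = \lambda_q(Z, N_q)/q^{d + c}$. Then for all $q$ and $q'$
\[
|g_q(Z) - g_{qq'}(Z)| \leq \frac{2(r^3 - r)}{3q} \dim_k N.
\]
\end{theorem}
\begin{proof}
Let $Z^{[q']}$ be the matrix of $q'$th powers of the entries of $Z$.
The base change of $N_q^r/Z^qN_q^r$ along the $q'$th power map is the cokernel of
$(Z^{[q']})^q$ on $N_{qq'}^r$. Hence (\ref{frobdim}), applied to this module, gives
\[
(qq')^{d + c} g_q(Z) = \lambda_q\big(Z^{[q']}, N_{qq'}\big).
\]
On the other hand, by definition,
\[
(qq')^{d + c} g_{qq'}(Z) = \lambda_q\big(Z^{q'}, N_{qq'}\big).
\]
If $\det (T - Z) = \sum a_iT^i$, then $Z^{[q']}$ has characteristic polynomial $\sum a_i^{q'}T^i$.
So does $Z^{q'}$, because
\[
\det \big(T^{q'} - Z^{q'}\big) = \det \big((T - Z)^{q'}\big) = \sum a_i^{q'}T^{iq'}.
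\]
It remains to apply Corollary~\ref{charpoly} to these two matrices and the module $N_{qq'}$,
whose dimension is $(qq')^{d + c}\dim_k N$.
\end{proof}

\section{Universal Hilbert-Kunz estimates for local rings}\label{estimates}
In this section we express the Hilbert-Kunz function through the sequences $g_q(Z)$.
Replacing a local ring $(R, \mf m)$ by the completion of $R[X]_{\mf mR[X]}$ preserves
dimension, colengths of ideals, regular sequences, and the regularity of associated graded rings.
So, in the proofs, we assume that $R$ is complete and has an infinite coefficient field $k$
of characteristic $p$.

We fix the following notation. Let $I$ be an $\mf m$-primary ideal and
$\ul x = x_1, \ldots, x_d$ a system of parameters contained in $I$.
Then $R$ is finite over the power series ring $A = k[[\ul x]]$.
Write $I = (\ul x, y_1, \ldots, y_c)$ with
\begin{equation}\label{cbound}
c \leq \length \big(I/(\ul x)\big) \leq \length \big(R/(\ul x)\big) - 1.
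\end{equation}
As in the classical construction of the Chow form, we combine the $y_i$ into a generic linear form. Put
\[
B = A[t_1, \ldots, t_c], \qquad z = t_1y_1 + \cdots + t_cy_c \in R \otimes_A B.
\]
Let $U$ be the $k[\ul t]$-module with $k$-basis $v_0, \ldots, v_c$ such that
$t_iv_i = v_0$ and $t_iv_j = 0$ for $j \neq i$.
Let $N$ be the $B$-module $A/(\ul x) \otimes_k U$, so that $\dim_k N = c + 1$.
The numbers $g_q(Z)$ will always be formed with this $N$.

\begin{lemma}\label{oneoperator}
Let $T$ act on $R \otimes_A N_q$ as multiplication by $z$. Then
\[
\lambda_q(R \otimes_A N_q) = q^{d + c}\big(cf_q((\ul x)) + f_q(I)\big).
\]
\end{lemma}
\begin{proof}
The module $U$ has a presentation matrix with entries in $\mathbb F_p[\ul t]$.
Raising such an entry to the $q$th power is the same as substituting $t_i^q$ for each $t_i$. Hence
\[
N_q \cong A/\frq{(\ul x)} \otimes_k \big(k[\ul t] \otimes_{k[t_1^q, \ldots, t_c^q]} U'\big),
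\]
where $U'$ is the space $U$ with $t_i^q$ acting as $t_i$ did before.
Put $W = R/\frq{(\ul x)}$. As a module over $R[t_1^q, \ldots, t_c^q]$,
the product $R \otimes_A N_q$ is then a direct sum of $q^c$ copies of $W \otimes_k U'$.
The element $z^q = \sum y_i^qt_i^q$ kills $w \otimes v_0$ and sends $w \otimes v_i$ to
$y_i^qw \otimes v_0$ for $i \geq 1$.
So its cokernel on $W \otimes_k U'$ has dimension $c\,\length (W) + \length (R/\frq{I})$.
\end{proof}

This is already enough for Cohen-Macaulay rings.

\begin{theorem}\label{cm}
Let $(R, \mf m)$ be a Cohen-Macaulay local ring of characteristic $p > 0$,
let $I$ be an $\mf m$-primary ideal, and put $e = \eh(I)$. Then for all $q$
\[
|f_q(I) - \ehk(I)| \leq \frac{2e^2(e^2 - 1)}{3q}.
\]
\end{theorem}
\begin{proof}
Take $(\ul x)$ to be a minimal reduction of $I$. Then $R$ is a free $A$-module of rank $e$,
so $f_q((\ul x)) = e$ for all $q$, and $\dim_k N \leq e$ by (\ref{cbound}).
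Let $Z$ be the matrix of $z$ on $R \otimes_A B \cong B^e$.
Lemma~\ref{oneoperator} gives $g_q(Z) = ce + f_q(I)$.
Now apply Theorem~\ref{matrixconv} and let $q' \to \infty$.
\end{proof}

In general we use a free resolution over $A$, and the error is controlled by two invariants.

\begin{definition}
Let $M$ be a finite module of rank $r$ over a regular local ring $(A, \mf n)$.
We denote by $b_A(M)$ the sum of the Betti numbers of $M$, and by $\nu_A(M)$ the $\mf n$-adic order
of the $r$th Fitting ideal of $M$. Thus, for any presentation of $M$,
$\nu_A(M)$ is the least order of a minor $h$ as in Lemma~\ref{fitting}.
\end{definition}

\begin{proposition}\label{betti}
In the notation of this section, put $b = b_A(R)$ and $\nu = \nu_A(R)$. Then for all $q$
\[
|f_q(I) - \ehk(I)| \leq \frac{2b^2(b^2 + 2\nu)}{q}.
\]
\end{proposition}
\begin{proof}
Let $0 \to F_m \to \cdots \to F_0 \to R \to 0$ be the minimal free resolution over $A$.
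Let $b_i$ be the rank of $F_i$, with $b_{m + 1} = 0$. Break the resolution into exact sequences
\begin{equation}\label{syzygy}
0 \to \Omega_{i + 1} \to F_i \xrightarrow{\pi_i} \Omega_i \to 0, \qquad 0 \leq i \leq m,
\end{equation}
where $\Omega_0 = R$ and $\Omega_{m + 1} = 0$.
Choose a minor $h \in A$ of order $\nu$ as in Lemma~\ref{fitting}. It annihilates
$\Tor_1^A(\Omega_i, -) = \Tor_{i + 1}^A(R, -)$ and $\Ext^1_A(\Omega_i, -) = \Ext_A^{i + 1}(R, -)$.
In particular, $h$ kills the class of (\ref{syzygy}), so there is an $A$-linear map
$\sigma_i \colon \Omega_i \to F_i$ with $\pi_i\sigma_i = h$.

First, we bound $\eta_q = \dim_k N_q/hN_q$. Let $x_1^{\alpha_1} \cdots x_d^{\alpha_d}$ be
the leading monomial of the initial form of $h$, so that $\sum \alpha_i = \nu$.
Passing to initial ideals, we see that $\length (A/(h, \frq{(\ul x)}))$ is at most the number of
monomials that are not divisible by it and have all exponents less than $q$.
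There are at most $\sum_i \alpha_iq^{d - 1}$ of these.
By the description of $N_q$ in the proof of Lemma~\ref{oneoperator},
\begin{equation}\label{eta}
\eta_q = (c + 1)q^c \length \big(A/(h, \frq{(\ul x)})\big) \leq (c + 1)\nu q^{d + c - 1}.
\end{equation}

Next, we lift $z$ to the resolution. The sequences (\ref{syzygy}) stay exact after tensoring with $B$.
Let $T$ act on $\Omega_0 \otimes_A B$ by $z$. Given a $B$-linear action of $T$ on $\Omega_i \otimes_A B$,
lift it to a matrix $Z_i$ acting on the free module $F_i \otimes_A B$,
and let $T$ act on $\Omega_{i + 1} \otimes_A B$ by the restriction of $Z_i$.
These matrices do not depend on $q$.
Tensoring over $B$ with $N_q$, we get exact sequences of $B[T]$-modules
\[
\Omega_{i + 1} \otimes_A N_q \xrightarrow{\iota} F_i \otimes_A N_q \to \Omega_i \otimes_A N_q \to 0.
\]

Let $W'$ be the image of $\iota$. Both $\Omega_{i + 1} \otimes_A N_q$ and $W'$
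are quotients of the $B[T]$-module $F_{i + 1} \otimes_A N_q$.
So, by the Cayley-Hamilton theorem, they are annihilated by a monic polynomial of degree $b_{i + 1}$.
Also, on each of them the cokernel of $h$, and hence the kernel of $h$,
has dimension at most $b_{i + 1}\eta_q$.
Lemma~\ref{keylemma}, applied with $\sigma_i \otimes 1$, gives
\[
0 \leq \lambda_q(W') + \lambda_q(\Omega_i \otimes_A N_q) - \lambda_q(Z_i, N_q)
\leq \frac{b_ib_{i + 1}}{q} \dim_k N_q + b_{i + 1}\eta_q.
\]
The kernel of $\iota$ is $\Tor_1^A(\Omega_i, N_q)$, which is killed by $h$. Therefore
\[
0 \leq \lambda_q(\Omega_{i + 1} \otimes_A N_q) - \lambda_q(W') \leq \dim_k \ker \iota \leq b_{i + 1}\eta_q.
\]
Add the last two estimates and take the alternating sum over $i$.
The terms $\lambda_q(\Omega_i \otimes_A N_q)$ with $i > 0$ cancel. Moreover,
\[
\sum_i b_ib_{i + 1} \leq \Big(\sum_{i \text{ even}} b_i\Big)\Big(\sum_{i \text{ odd}} b_i\Big) \leq \frac{b^2}{4}.
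\]
Put $u_q = cf_q((\ul x)) + f_q(I)$. After dividing by $q^{d + c}$ and using
Lemma~\ref{oneoperator}, (\ref{frobdim}), and (\ref{eta}), we obtain
\begin{equation}\label{euler}
\Big|u_q - \sum_{i = 0}^m (-1)^ig_q(Z_i)\Big| \leq \frac{c + 1}{q}\Big(\frac{b^2}{4} + 2b\nu\Big).
\end{equation}

Now use (\ref{euler}) for $q$ and for $qq'$, apply Theorem~\ref{matrixconv} to each $Z_i$,
and let $q' \to \infty$. Since $\sum b_i^3 \leq b^3$, the result is
\begin{align*}
\big|u_q - c\ehk((\ul x)) - \ehk(I)\big|
&\leq \frac{c + 1}{q}\Big(\frac{2b^3}{3} + \frac{b^2}{4} + 2b\nu\Big)\\
&\leq \frac{(c + 1)(b^3 + 2b\nu)}{q}.
\end{align*}
The same estimate for the ideal $(\ul x)$, where $c = 0$, reads
$|f_q((\ul x)) - \ehk((\ul x))| \leq (b^3 + 2b\nu)/q$. Together they give
\[
|f_q(I) - \ehk(I)| \leq \frac{(2c + 1)(b^3 + 2b\nu)}{q}.
\]
Finally, $c \leq b_0 - 1$ by (\ref{cbound}), so $2c + 1 \leq 2b$.
\end{proof}

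It remains to bound $b$ and $\nu$ for a good choice of $\ul x$.
In view of Lemma~\ref{generic}, we allow a regular sequence to be factored out first.

\begin{theorem}\label{universal}
Let $(R, \mf m)$ be a local ring of characteristic $p > 0$, $I$ an $\mf m$-primary ideal,
and $\ul w$ a regular sequence in $I$, possibly empty. Put $\bar R = R/(\ul w)$ and
\[
\delta = \dim \bar R, \qquad \rho = \reg \gr_{I}(\bar R), \qquad L = \length (\bar R/I^{\rho + 1}\bar R).
\]
Then for all $q$
\[
|f_q(I) - \ehk(I)| \leq \frac{6\,(2^\delta L)^4}{q}.
\]
In particular, $|f_q(I) - \ehk(I)| \leq C(H)/q$ for a constant $C(H)$ that depends only on
the function $H = H_{I\bar R}$.
\end{theorem}
\begin{proof}
Let $G = \gr_I(\bar R)$. Choose $x_1, \ldots, x_\delta \in I$ that generate a reduction of $I\bar R$.
Together with $\ul w$ they form a system of parameters $\ul x$ of $R$.
Put $A = k[[\ul x]]$ and $\bar A = A/(\ul w)$, and let $\mf n$ be the maximal ideal of $\bar A$.

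Since $\ul w$ is regular on $A$ and on $R$, the minimal free resolution of $R$ over $A$ reduces
modulo $\ul w$ to that of $\bar R$ over $\bar A$.
So the two modules have the same Betti numbers, and hence the same rank $r$.
Reduction modulo $\ul w$ cannot decrease the order of a minor. Thus
\[
b_A(R) = b_{\bar A}(\bar R), \qquad \nu_A(R) \leq \nu_{\bar A}(\bar R).
\]

The $I$-adic filtration of $\bar R$ is $\mf n$-stable, so $G$ is finite over
$S = \gr_{\mf n}(\bar A)$, a polynomial ring in $\delta$ variables.
By the Koszul complex, $\Tor_i^S(G, k)$ is a subquotient of $G(-i)^{\binom{\delta}{i}}$.
It vanishes in degrees greater than $i + \rho$, so
\[
\dim_k \Tor_i^S(G, k) \leq \binom{\delta}{i} \sum_{j = 0}^{\rho} \dim_k G_j = \binom{\delta}{i}L.
\]
Lift the minimal resolution of $G$ to a free resolution of $\bar R$ by Proposition~\ref{lift}.
This shows that $b_{\bar A}(\bar R) \leq 2^\delta L$ and that $G$ has rank $r$ over $S$.

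Let $\varphi^*$ be the minimal presentation matrix of $G$, and $\varphi$ its lift.
The module $G$ has $m_0 \leq L$ minimal generators, all of nonnegative degree, and
its minimal relations have degree at most $\rho + 1$.
So a nonzero minor of $\varphi^*$ of size $m_0 - r$ is homogeneous of degree at most $L(\rho + 1)$.
Since $\varphi^*$ is the associated graded map of $\varphi$, this minor is the initial form of
the corresponding minor of $\varphi$. Hence $\nu_{\bar A}(\bar R) \leq L(\rho + 1)$.
If $G_j = 0$ for some $j \geq 0$, then $G$ vanishes in all degrees at least $j$, and $\rho < j$.
Therefore $\rho + 1 \leq L$.

We have shown that $b_A(R) \leq 2^\delta L$ and $\nu_A(R) \leq L^2$, so
the estimate follows from Proposition~\ref{betti}.
The function $H$ determines $\delta$, and by Lemma~\ref{finite} we may take
$C(H) = 6\big(2^\delta H(\rho(H) + 1)\big)^4$.
\end{proof}

\section{Proof of the main result and concluding remarks}\label{final}

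We can now follow the strategy of \cite{Smirnov} and compare $\ehk$ with a single function $f_q$.

\begin{theorem}\label{mainthm}
Let $R$ be any Noetherian ring of characteristic $p > 0$, and let $\mf p$ be a prime
such that $R/\mf p$ is J-0.
\begin{enumerate}
\item There is $s \notin \mf p$ such that, for all $\mf q \in D_s \cap V(\mf p)$ and all $q$,
\[
|f_q(\mf q) - \ehk(\mf q)| \leq C(H_{\mf p})/q.
\]
\item For every $\varepsilon > 0$ there is $s' \notin \mf p$ such that,
for all $\mf q \in D_{s'} \cap V(\mf p)$,
\[
|\ehk(\mf q) - \ehk(\mf p)| < \varepsilon.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), take $s$ from Lemma~\ref{generic}(1), and apply Theorem~\ref{universal} to
the maximal ideal of $R_{\mf q}$ and the regular sequence given by the lemma.

For (2), fix $q > 2C(H_{\mf p})/\varepsilon$ and put $s' = ss_q$, with $s_q$ from Lemma~\ref{generic}(2).
If $\mf q \in D_{s'} \cap V(\mf p)$, then $f_q(\mf q) = f_q(\mf p)$. So, by (1),
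\[
|\ehk(\mf q) - \ehk(\mf p)| \leq |\ehk(\mf q) - f_q(\mf q)| + |f_q(\mf p) - \ehk(\mf p)| < \varepsilon. \qedhere
\]
\end{proof}

\begin{corollary}\label{usc}
Let $R$ be a Noetherian ring of characteristic $p > 0$ such that $R/\mf p$ is J-0 for every prime $\mf p$.
\begin{enumerate}
\item There is a constant $C$ such that $|f_q(\mf p) - \ehk(\mf p)| \leq C/q$
for all $\mf p \in \Spec R$ and all $q$.
\item If $R$ is catenary and locally equidimensional, then $\ehk$ is upper semi-continuous on $\Spec R$.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) fails, choose a closed set that is minimal among those on which no such constant exists.
It must be irreducible, say $V(\mf p)$. But a constant exists on $D_s \cap V(\mf p)$ by
Theorem~\ref{mainthm}(1), and on $V(\mf p) \setminus D_s$ by minimality. This is a contradiction.

In (2), any primes $\mf p \subseteq \mf q$ satisfy $\hght \mf q = \hght \mf p + \hght \mf q/\mf p$.
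So the set $\{\mf p \mid \ehk(\mf p) < a\}$ is stable under generalization by Theorem~\ref{kunz}.
It is then open by Proposition~\ref{nagata} and Theorem~\ref{mainthm}(2),
applied with $\varepsilon = a - \ehk(\mf p)$.
\end{proof}

The J-0 assumption is also necessary, in the following sense.

\begin{corollary}\label{converse}
Let $R$ be a finite-dimensional ring of characteristic $p > 0$ that is a quotient of a
Cohen-Macaulay ring. The following are equivalent.
\begin{enumerate}
\item The domain $R/\mf p$ is J-0 for every prime $\mf p$.
\item The function $\ehk$ is upper semi-continuous on the spectrum of every
locally equidimensional quotient of $R$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $R$ is catenary, (1) implies (2) by Corollary~\ref{usc}.

Assume (2). The local rings of $R/\mf p$ are domains and quotients of Cohen-Macaulay rings,
so they are formally unmixed (\cite[Theorem~2.1.15]{BrunsHerzog}).
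By a theorem of Blickle and Enescu (\cite{BlickleEnescu}), there is $\varepsilon > 0$ such that
every formally unmixed local ring of characteristic $p$ and dimension at most $\dim R$
with $\ehk < 1 + \varepsilon$ is regular.
So the subset of $\Spec R/\mf p$ where $\ehk < 1 + \varepsilon$ consists of regular points.
It contains the generic point, and it is open by (2).
\end{proof}

We turn to families. Smirnov (\cite{SmirnovFamilies}) proved upper semi-continuity for families of
finite type with reduced fibers over an F-finite base. None of these three conditions is needed.

\begin{corollary}\label{families}
Let $\Lambda \to R$ be a homomorphism of Noetherian rings of characteristic $p > 0$, and
$I$ an ideal of $R$ such that $R/I$ is finite over $\Lambda$.
Suppose that, for every $\mf p \in \Spec \Lambda$, the maximal ideals of $R \otimes_\Lambda k(\mf p)$
that contain $I$ have height at most $d$. Then the functions
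\[
\phi_q(\mf p) = q^{-d} \dim_{k(\mf p)} \big(R/\frq{I} \otimes_\Lambda k(\mf p)\big)
\]
converge uniformly on $\Spec \Lambda$, and their limit is upper semi-continuous.
\end{corollary}
\begin{proof}
Each $\phi_q$ is upper semi-continuous, because $R/\frq{I}$ is a finite $\Lambda$-module.
So it is enough to prove uniform convergence.

Put $H^{\mf p}(a) = \dim_{k(\mf p)} (R/I^a \otimes_\Lambda k(\mf p))$.
Generic freeness of $\gr_I(R/\mf pR)$ over $\Lambda/\mf p$ shows that $H^{\mf q} = H^{\mf p}$
for all $\mf q$ in a nonempty open subset of $V(\mf p)$.
By Noetherian induction, only finitely many functions $H^{\mf p}$ occur.

Let $\mf m$ run over the maximal ideals of $R \otimes_\Lambda k(\mf p)$ that contain $I$.
Let $I_{\mf m}$ be the extension of $I$ to the local ring at $\mf m$, and put
$n_{\mf m} = [k(\mf m) : k(\mf p)]$. Then
\[
H^{\mf p} = \sum_{\mf m} n_{\mf m}H_{I_{\mf m}}, \qquad
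\phi_q(\mf p) = \sum_{\mf m} n_{\mf m}\, q^{\hght \mf m - d}f_q(I_{\mf m}).
\]
Suppose $I$ has $n$ generators. By Lemma~\ref{finite}(2), each $H_{I_{\mf m}}$ is the counting function
of a tuple in $n$ variables. Concatenating these tuples, each repeated $n_{\mf m}$ times,
gives a tuple with counting function $H^{\mf p}$.
So, by Lemma~\ref{finite}(1), only finitely many functions $H_{I_{\mf m}}$ occur as $\mf p$ and $\mf m$ vary.
By Theorem~\ref{universal}, there is one constant $C$ such that
$|f_q(I_{\mf m}) - \ehk(I_{\mf m})| \leq C/q$ and $\ehk(I_{\mf m}) \leq \eh(I_{\mf m}) \leq C$
in all cases. Hence $q^{\hght \mf m - d}f_q(I_{\mf m})$ is within $2C/q$ of its limit,
whether or not $\hght \mf m = d$.
Since the sums $\sum n_{\mf m} \leq H^{\mf p}(1)$ are bounded, the convergence is uniform.
\end{proof}

Polstra and Smirnov (\cite{PolstraSmirnov}) proved that $\ehk(R/(\ul a))$ is $\mf m$-adically continuous
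at a regular sequence $\ul a$ when $R$ is F-finite and Cohen-Macaulay and the completion of
$R/(\ul a)$ is reduced. Cox-Steib (\cite{CoxSteib}) extended this to certain rings that are not
Cohen-Macaulay. We obtain continuity, with a rate, in every local ring.
Recall that a sequence $a_1, \ldots, a_r \in \mf m$ is \emph{filter-regular} if each $a_i$ avoids the
associated primes of $R/(a_1, \ldots, a_{i - 1})$ other than $\mf m$.

\begin{corollary}\label{perturb}
Let $(R, \mf m)$ be a local ring of characteristic $p > 0$ and $\ul a = a_1, \ldots, a_r$
a filter-regular sequence. There are constants $C$ and $n_0$ such that, whenever $n \geq n_0$
and $a_i' - a_i \in \mf m^n$ for all $i$,
\[
\big|\ehk(R/(\ul a)) - \ehk(R/(\ul a'))\big| \leq C/n.
\]
\end{corollary}
\begin{proof}
By the main theorem of Ma, Quy, and Smirnov (\cite{MaQuySmirnov}), there is $n_0$ such that
$R/(\ul a)$ and $R/(\ul a')$ have the same Hilbert-Samuel function $H$ whenever $n \geq n_0$.
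In particular, they have the same dimension.
Suppose $\mf m$ is generated by $\mu \geq 1$ elements, and enlarge $n_0$ so that $n_0 \geq \mu$.
Let $q$ be the largest power of $p$ with $\mu q \leq n$.
Then $\mf m^n \subseteq \frq{\mf m}$, so the two rings have the same $f_q$.
By Theorem~\ref{universal}, their Hilbert-Kunz multiplicities differ by at most
$2C(H)/q \leq 2p\mu C(H)/n$.
\end{proof}

In particular, if $R$ is regular, then $a \mapsto \ehk(R/(a))$ is continuous at every nonzero $a \in \mf m$.
This was asked by N\'u\~nez-Betancourt (\cite[Question~1.1]{PolstraSmirnov}).
The order $1/n$ is best possible: in $k[[x, y, t]]$, the hypersurfaces defined by $xy$ and by
$xy + t^n$ have Hilbert-Kunz multiplicities $2$ and $2 - 1/n$ (see \cite[Section~4]{PolstraSmirnov}).

\begin{remark}
We do not claim that the constants are optimal. However, the constant in Theorem~\ref{cm}
must grow at least quadratically in $e$. Indeed, for $e = 2q$ the ring $k[[x, y]]/(y^e)$ has
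$f_q = q$ and $\ehk = e$, and the difference is $e^2/(4q)$.

Without the Cohen-Macaulay assumption, the dimension and the multiplicity do not bound the error.
The one-dimensional rings $k[[x, y]]/(y^2, x^ny)$ all have $\eh = \ehk = 1$,
while $f_q = 2$ for $1 < q \leq n$.
\end{remark}

\begin{remark}
The estimates of Polstra and of Lyu and Meng have a feature that ours lack.
For $\mf m$-primary ideals $I \subseteq J$, they bound the error in $f_q(I) - f_q(J)$ by
$C\length (J/I)/q$, and this leads to lower semi-continuity of the F-signature.
We make no claim about the F-signature. In fact, the constant in such a relative estimate
cannot depend only on the Hilbert-Samuel function of the ring.

To see this, let $R = k[[x, y]]/(y^2 - x^ny)$ with $n \geq 2$; its Hilbert-Samuel function
does not depend on $n$. Let $I = (x^n, y)$ and $J = (x^{n - 1}, y)$.
Then $\length (J/I) = 1$, and summing over the two branches gives $\ehk(I) - \ehk(J) = 2$.
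Write $R = A \oplus Ay$ with $A = k[[x]]$. Since $y^q = x^{n(q - 1)}y$, for $q \leq n$ we have
\[
\frq{I} = x^{nq}A \oplus x^{n(q - 1)}Ay, \qquad \frq{J} = x^{(n - 1)q}A \oplus x^{n(q - 1)}Ay.
\]
So $f_q(I) - f_q(J) = 1$ for all $q \leq n$.
\end{remark}

\end{document}
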